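\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,dx}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title{A level set proof of paired comparison for Poisson equations with mean-zero data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the paired comparison theorem of Bucur and Laugesen. In dimensions one and two, that theorem bounds the $L^p$ norm of a Dirichlet potential with mean-zero source by the larger of the norms of two radial potentials. All exponents $1\le p\le\infty$ and all equality cases are covered. The planar moment estimates of the original proof, which differ for $p\le2$ and $p\ge2$, are replaced by one elementary differential inequality for the areas of superlevel sets. Since this inequality does not involve $p$, the comparison extends from powers to all increasing convex functions.
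\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Paired comparison for all exponents at once}

Why do two radial potentials suffice to control a sign-changing solution of Poisson's equation in every $L^p$ norm? Does the reason depend on $p$? Bucur and Laugesen \cite{BL}, who discovered this ``paired comparison'', prove it in the plane by one method for small exponents and by another for large ones. We show that a single argument handles every finite exponent, provided one compares level sets first and integrates over the levels afterward.

Throughout the paper, $n=1$ or $2$, the set $\Omega\subset\R^n$ is nonempty, bounded and open, and $B$ is the centered open ball with $|B|=|\Omega|$. Given a real function $f$ on $\Omega$, write $f^*$ for the radially decreasing function on $B$ with the same distribution as $f$, signs included. The words ``increasing'' and ``decreasing'' are meant in the weak sense.

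\subsection*{Assumptions and results}

Fix a source $f\in L^2(\Omega)$ with $\int_\Omega f\dd=0$, and determine $u\in H^1_0(\Omega)$ and $v,w\in H^1_0(B)$ from the weak equations
\[
 -\Delta u=f,\qquad -\Delta v=f^*,\qquad -\Delta w=(-f)^* .
\]
The result to be proved is \cite[Theorem~1]{BL}.

\begin{theorem}[Paired $L^p$ comparison of Bucur and Laugesen]\label{thm:main}
For $n=1,2$ and $1\le p\le\infty$,
\begin{equation}\label{eq:main}
 \norm{u}_{L^p(\Omega)}\le\max\left\{\norm{v}_{L^p(B)},\norm{w}_{L^p(B)}\right\}.
\end{equation}
The two norms on the right coincide when $(n,p)=(2,1)$.

If \eqref{eq:main} is an equality and $f\not\equiv0$, then one of the following alternatives holds, with a set $N$ that has zero $H^1$-capacity and is empty when $n=1$.
\begin{enumerate}
\item[(i)] After a translation, $\Omega=B\setminus N$ and either $u=v$ or $u=-w$.
\item[(ii)] One has $(n,p)=(2,1)$ and $\Omega=(B_+\cup B_-)\setminus N$, where $B_\pm$ are disjoint disks with centers $c_\pm$ and radii $r_\pm$, and
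\[
 u(x)=
 \begin{cases}
 v(x-c_+)-v(r_+e_1),&x\in B_+,\\
 -w(x-c_-)+w(r_-e_1),&x\in B_-.
 \end{cases}
\]
\end{enumerate}
\end{theorem}

The same proof gives a stronger inequality, which appears to be new.

\begin{theorem}[Paired comparison for convex functions]\label{thm:convex}
For $n=1,2$, there is a number $\theta\in[0,1]$, depending only on $f^*$ and $|\{u>0\}|$, such that
\begin{equation}\label{eq:convex}
 \int_\Omega\Phi(|u|)\dd\le\theta\int_B\Phi(v)\dd+(1-\theta)\int_B\Phi(w)\dd
\end{equation}
for every increasing convex function $\Phi:[0,\infty)\to\R$.
\end{theorem}

\begin{remark}[One weight serves every exponent]
Which of $v$ and $w$ has the larger norm can depend on $p$, by \cite[Section~6.1]{BL}. The weight $\theta$ does not. It is given explicitly by formula \eqref{eq:theta}, evaluated at the volume fraction of $\{u>0\}$.
\end{remark}

\subsection*{Outline of the paper}

Section~\ref{sec:notation} sets up notation and states the four classical facts that we use without proof. Section~\ref{sec:nodal} reduces both theorems to an endpoint inequality for a function $J$ of one variable. That inequality is the main difficulty. It is proved in Section~\ref{sec:endpoint}, which contains the new idea and needs only calculus. The theorems follow in Section~\ref{sec:proofs}.

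\subsection*{Paired comparison literature, and how this proof differs}

The framework comes from Bucur and Laugesen \cite[Sections~2 and~3]{BL}, and we keep their notation. The positive and negative parts of $u$ are compared with radial potentials on two balls, and then volume is shifted from one ball to the other while the source stays fixed. Their treatment of equality, by an energy identity and (for $p=\infty$) a comparison of slopes, is retained too. We prove all these steps below, so that no result of \cite{BL} is assumed.

The simplification lies in the endpoint inequality, which is established in \cite[Sections~5.1--5.4]{BL} by four arguments: one for the line and three for the plane. The planar case $p=1$ is an identity. For $1<p\le2$, a difference of moments is shown to be monotone by integration by parts, two applications of Jensen's inequality and the Gamma function. For $p\ge2$ that monotonicity can fail, and a ratio of moments is studied instead. This requires comparison with an affine model, a weighted Chebyshev inequality, and a mixed derivative inequality for the logarithm of a norm.

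Here no moments are estimated. Lemma~\ref{lem:level} concerns a single level, and shows that the difference of two area fractions becomes monotone after division by a factor independent of the level. Integrating over the levels makes $J$ convex in a suitable parameter, for all exponents together. The lemma borrows one device from \cite[Section~5.2]{BL}, namely a way of writing $a$ as a convex combination. It is applied there to a concave function and here to the reciprocal of that function. On the line, our argument is that of \cite[Section~5.4]{BL} with the second differentiation removed. We do not address the further theorems of \cite{BL} on higher dimensions, nonzero means and gradients.

\subsection*{Other related literature}

Elliptic rearrangement is due to Talenti \cite{Talenti1976}, who also first applied it on the two nodal sets of a clamped plate eigenfunction \cite{Talenti1981}. Nadirashvili \cite{Nadirashvili} and Ashbaugh and Benguria \cite{AB} built on that reduction to prove Rayleigh's conjecture in low dimensions. Nadirashvili already differentiates with respect to the splitting of the volume, a technique that Leylekian \cite{Leylekian2026} has carried over to the $p$-bilaplacian. The planar $L^1$ comparison for clamped $u$ appears in Leylekian's thesis \cite[Corollary~7.4]{Leylekian2024}. For applications of Theorem~\ref{thm:main} to plates, see \cite{BLplates}.

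The idea of deriving Talenti's estimate from the P\'olya--Szeg\H{o} inequality, as in Lemma~\ref{lem:nodal}, goes back to Lions \cite{Lions}. A related approach is developed by Brock, Chiacchio, Ferone and Mercaldo \cite{BCFM}.

\section{Notation and classical tools}\label{sec:notation}

Both theorems are trivial when $f\equiv0$, and so we exclude that case. After scaling, $B$ is the unit ball and $|\Omega|=|B|=\omega_n$. Functions in $H^1_0$ are extended by zero to $\R^n$. Put
\[
 u_\pm=\max\{\pm u,0\},\qquad
 \alpha=\frac{|\{u>0\}|}{\omega_n},\qquad
 \beta=\frac{|\{u<0\}|}{\omega_n},
\]
so that $\alpha+\beta\le1$.

\subsection*{Radial potentials}

Write $f^*(x)=f^\downarrow(|x|^n)$ and
\[
 F(t)=\int_0^tf^\downarrow(s)\,ds,\qquad0\le t\le1.
\]
This function is continuous and concave, vanishes at $0$ and $1$, and is positive in between. Cauchy--Schwarz gives $F(t)\le C\min\{t,1-t\}^{1/2}$. Changing $f$ to $-f$ changes $F(t)$ to $F(1-t)$.

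For $a,b\in[0,1]$, let
\[
 V_a(t)=\frac1{n^2}\int_t^aF(s)s^{2/n-2}\,ds,\qquad
 W_b(t)=\frac1{n^2}\int_t^bF(1-s)s^{2/n-2}\,ds
\]
on $[0,a]$ and $[0,b]$ respectively, and let the functions vanish for larger $t$. The integrals converge at $t=0$ by the bound on $F$. Thus $V_1$ and $W_1$ are continuous and strictly decreasing on $[0,1]$, and
\begin{equation}\label{eq:truncation}
 V_a=\bigl(V_1-V_1(a)\bigr)_+,\qquad W_b=\bigl(W_1-W_1(b)\bigr)_+ .
\end{equation}
The comparison potentials are
\[
 v(x)=V_1(|x|^n),\qquad w(x)=W_1(|x|^n).
\]
Indeed, $V_1(|x|^n)$ vanishes on $\partial B$ and has the bounded radial derivative $-F(r^n)/(nr^{n-1})$. Its inward flux through the sphere of radius $r$ is $\omega_nF(r^n)=\int_{|x|<r}f^*\dd$, which is the integrated form of the equation for $v$. The same check applies to $w$.

\subsection*{The $J$-functional}

Call $\Phi\in C^1([0,\infty))$ \emph{admissible} if it is increasing and convex with $\Phi(0)=0$. The main examples are $\Phi(z)=z^p$ for $1\le p<\infty$. For admissible $\Phi$, define
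\[
 J(a)=\int_0^a\Phi(V_a)\,dt+\int_0^{1-a}\Phi(W_{1-a})\,dt,\qquad0\le a\le1.
\]
By \eqref{eq:truncation}, $J$ is continuous. Its endpoint values satisfy
\begin{equation}\label{eq:ends}
 \omega_nJ(1)=\int_B\Phi(v)\dd,\qquad\omega_nJ(0)=\int_B\Phi(w)\dd.
\end{equation}

\subsection*{Classical facts}

Let $\varphi\in H^1_0(\Omega)$ be nonnegative.
\begin{itemize}
\item \emph{Hardy--Littlewood} \cite[Chapter~1]{Kesavan}. One has $\int_\Omega f\varphi\dd\le\int_Bf^*\varphi^*\dd$, with no sign condition on $f$.
\item \emph{P\'olya--Szeg\H{o}} \cite[Chapter~2]{Kesavan}. One has $\varphi^*\in H^1_0(B)$ and $\int_B|\nabla\varphi^*|^2\dd\le\int_\Omega|\nabla\varphi|^2\dd$.
\item \emph{Brothers--Ziemer} \cite{BZ}; see also \cite[Section~1]{BF}. If these two Dirichlet integrals are equal, and $\nabla\varphi^*\ne0$ almost everywhere on $\{0<\varphi^*<\operatorname{ess\,sup}\varphi\}$, then $\varphi$ agrees almost everywhere in $\R^n$ with a translate of $\varphi^*$.
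\item \emph{Vanishing outside $\Omega$} \cite[Section~3.3]{HP}. If $\varphi$ has a representative that is continuous on $\R^n$, then this representative vanishes on $\R^n\setminus\Omega$ except on a set of zero $H^1$-capacity. Such a set has measure zero, and is empty when $n=1$.
\end{itemize}

\section{Nodal comparison and rigidity}\label{sec:nodal}

Both lemmas in this section come from one chain of inequalities. Suppose $\varphi\in H^1_0(\Omega)$ is nonnegative and $\nabla u\cdot\nabla\varphi=|\nabla\varphi|^2$ almost everywhere. Then P\'olya--Szeg\H{o}, Hardy--Littlewood and the equations for $u$ and $v$ give
\begin{equation}\label{eq:energy}
 \int_B|\nabla\varphi^*|^2\dd
 \le\int_\Omega|\nabla\varphi|^2\dd
 =\int_\Omega f\varphi\dd
 \le\int_Bf^*\varphi^*\dd
 =\int_B\nabla v\cdot\nabla\varphi^*\dd.
\end{equation}

Define decreasing profiles $U_\pm$ by $(u_\pm)^*(x)=U_\pm(|x|^n)$. They are locally absolutely continuous on $(0,1]$, because $(u_\pm)^*\in H^1_0(B)$. Also $U_+$ vanishes for $t\ge\alpha$, and $U_-$ vanishes for $t\ge\beta$.

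\begin{lemma}[Talenti comparison of the slopes]\label{lem:nodal}
The differences $V_\alpha-U_+$ and $W_\beta-U_-$ are nonnegative and decreasing on $(0,1]$.
\end{lemma}

\begin{proof}
Write $U=U_+$. For $0<s<t<1$, apply \eqref{eq:energy} to
\[
 \varphi=\min\bigl\{(u-U(t))_+,\,U(s)-U(t)\bigr\}.
\]
Its rearrangement $\varphi^*$ is the same truncation of $(u_+)^*$. Hence $\nabla\varphi^*$ equals $\nabla(u_+)^*$ on the shell $\{s<|x|^n<t\}$ and vanishes off the shell. The radial function $\nabla v\cdot\nabla(u_+)^*-|\nabla(u_+)^*|^2$ therefore has nonnegative integral over every such shell, and so is nonnegative almost everywhere. That is, $(U')^2\le V_1'U'$. Since $U'\le0$ and $V_1'\le0$, we conclude that $V_1'\le U'$ almost everywhere.

Thus $V_\alpha-U$ decreases on $(0,\alpha]$. It vanishes for $t\ge\alpha$, and so it is nonnegative. For $W_\beta-U_-$, change the signs of $f$ and $u$.
\end{proof}

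The next lemma is needed only for the equality cases.

\begin{lemma}[Rigidity]\label{lem:rigidity}
Suppose $U_+=V_\alpha$, $U_-=W_\beta$ and $\alpha+\beta=1$. If $\alpha\in\{0,1\}$, then alternative (i) of Theorem~\ref{thm:main} holds. If $0<\alpha<1$ and $n=2$, then $\Omega$ and $u$ have the form in alternative (ii).
\end{lemma}

\begin{proof}
Take $\varphi=u_+$ in \eqref{eq:energy}. Then $\varphi^*=(v-V_1(\alpha))_+$, so that the two ends of the chain agree. Since $\nabla v\ne0$ for $0<|x|<1$, the Brothers--Ziemer theorem applies. Treating $u_-$ in the same way, we obtain points $c_\pm$ such that
\begin{equation}\label{eq:translates}
 u_+(x)=V_\alpha(|x-c_+|^n),\qquad u_-(x)=W_\beta(|x-c_-|^n)
\end{equation}
almost everywhere in $\R^n$. The right sides are continuous, and are positive precisely on open balls $B_+$ and $B_-$ of volumes $\alpha\omega_n$ and $\beta\omega_n$. (A ball of volume zero is empty.) The balls are disjoint because $u_+u_-=0$, and so their union $G$ has $|G|=|\Omega|$.

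The continuous representative of $|u|\in H^1_0(\Omega)$ is positive on $G$, and hence $N=G\setminus\Omega$ has zero capacity. It follows that $|\Omega\setminus G|=|N|=0$. Being open, $\Omega$ must then lie in the interior of $\overline G$. That interior equals $G$ when $G$ is one ball or a union of two disjoint disks. Therefore $\Omega=G\setminus N$, and the formulas for $u$ follow from \eqref{eq:truncation} and \eqref{eq:translates}.
\end{proof}

\subsection*{Reduction to the $J$-functional}

For admissible $\Phi$, equimeasurability, Lemma~\ref{lem:nodal} and the bound $\beta\le1-\alpha$ yield
\begin{equation}\label{eq:reduction}
 \frac1{\omega_n}\int_\Omega\Phi(|u|)\dd
 =\int_0^1\bigl(\Phi(U_+)+\Phi(U_-)\bigr)\,dt
 \le\int_0^1\bigl(\Phi(V_\alpha)+\Phi(W_\beta)\bigr)\,dt
 \le J(\alpha).
\end{equation}
In view of \eqref{eq:ends}, it remains to bound $J(\alpha)$ in terms of $J(0)$ and $J(1)$.

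\section{Endpoint inequality --- one level at a time}\label{sec:endpoint}

Throughout this section $b=1-a$.

\subsection{Superlevel sets on the two disks}

Let $n=2$. For a level $\lambda>0$ and $0<a<1$, put
\[
 \mu_\lambda(a)=\frac{|\{t>0:V_a(t)>\lambda\}|}{a},\qquad
 \nu_\lambda(a)=\frac{|\{t>0:W_b(t)>\lambda\}|}{b}.
\]
These are the fractions of the two disks on which the radial potentials exceed $\lambda$. Choose a point $m\in(0,1)$ where $F$ attains its maximum, and define continuous functions on $[0,1]$ by
\begin{equation}\label{eq:rho}
 k(a)=
 \begin{cases}
 \dfrac1b\left(1-\dfrac{F(a)}{F(m)}\right),&a\le m,\\[12pt]
 \dfrac1a\left(\dfrac{F(a)}{F(m)}-1\right),&a\ge m,
 \end{cases}
 \qquad\qquad
 \rho(a)=\exp\int_m^ak(s)\,ds.
\end{equation}
Notice that $\rho$ does not depend on $\lambda$.

\begin{lemma}[Monotonicity at each level]\label{lem:level}
For every $\lambda>0$, the function $(\mu_\lambda-\nu_\lambda)/\rho$ is increasing on $(0,1)$.
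\end{lemma}

\begin{proof}
Drop the subscript $\lambda$. If $V_a(0)\le\lambda$ then $\mu(a)=0$, and otherwise $\mu(a)\in(0,1)$ is determined by
\begin{equation}\label{eq:implicit}
 \int_{a\mu}^a\frac{F(s)}s\,ds=4\lambda.
\end{equation}
Thus $\mu$ is continuous, and it is $C^1$ except where $V_a(0)=\lambda$, which happens for at most one $a$. The same holds for $\nu$, with $b$ and $F(1-s)$ in place of $a$ and $F(s)$. Since $\rho'=k\rho$, it suffices to prove
\begin{equation}\label{eq:key}
 \mu'-\nu'\ge k(\mu-\nu)
\end{equation}
away from the exceptional points. Changing $f$ to $-f$ and $(a,m)$ to $(1-a,1-m)$ interchanges $\mu$ and $\nu$, and reverses the signs of $k$ and $d/da$. This leaves \eqref{eq:key} unchanged, and so we may fix a nonexceptional point $a\ge m$.

Differentiating \eqref{eq:implicit} and its analogue for $\nu$ gives $\mu'=\mu\,\xi(\mu)$ and $\nu'=\nu\,\eta(\nu)$, where
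\[
 \xi(t)=\frac1a\left(\frac{F(a)}{F(at)}-1\right),\qquad
 \eta(t)=\frac1b\left(1-\frac{F(a)}{F(1-bt)}\right),\qquad0<t\le1.
\]
(If $\mu$ or $\nu$ vanishes at $a$, then so does its derivative.) These growth rates have three properties.
\begin{enumerate}
\item[(a)] $\xi\ge\xi(m/a)=k$, because $F$ is largest at $m$.
\item[(b)] $\eta$ is increasing, because $F$ decreases on $[a,1]$.
\item[(c)] $\eta\le\xi$. Indeed, $1/F$ is convex on $(0,1)$ and $a=b\cdot at+a\cdot(1-bt)$, so that
\[
 ab\bigl(\xi(t)-\eta(t)\bigr)=F(a)\left(\frac b{F(at)}+\frac a{F(1-bt)}\right)-1\ge0.
\]
\end{enumerate}

\noindent{\bf Case 1: $\nu\le m/a$.} On $(0,m/a]$ we have $\eta\le\eta(m/a)\le\xi(m/a)=k$, and hence $\nu'\le k\nu$. Property (a) gives $\mu'\ge k\mu$, and subtraction proves \eqref{eq:key}.

\smallskip
\noindent{\bf Case 2: $\nu>m/a$.} For $\nu\le s\le1$ we have $m\le as\le a\le1-bs$. Since $F$ decreases on $[m,1]$,
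\[
 4V_a(a\nu)=\int_\nu^1\frac{F(as)}s\,ds\ge\int_\nu^1\frac{F(1-bs)}s\,ds=4W_b(b\nu)=4\lambda.
\]
Hence $\mu\ge\nu$. Now (b) and (c) give $\eta(\nu)\le\eta(\mu)\le\xi(\mu)$, and so by (a),
\[
 \mu'-\nu'\ge(\mu-\nu)\,\xi(\mu)\ge k(\mu-\nu).\qedhere
\]
\end{proof}

\subsection{Convexity of the \texorpdfstring{$J$}{J}-functional}

Take $\rho$ from \eqref{eq:rho} when $n=2$, and take $\rho\equiv1$ when $n=1$. The parameter
\begin{equation}\label{eq:theta}
 \theta(a)=\frac{\int_0^aF\rho\,ds}{\int_0^1F\rho\,ds}
\end{equation}
increases strictly from $0$ to $1$ and does not depend on $\Phi$.

\begin{lemma}[Endpoint inequality]\label{lem:endpoint}
For $n=1,2$ and every admissible $\Phi$, the functional $J$ is a convex function of $\theta$. Consequently
\begin{equation}\label{eq:chord}
 J(a)\le\theta(a)J(1)+\bigl(1-\theta(a)\bigr)J(0),\qquad0\le a\le1.
\end{equation}
If $\Phi(z)=z^p$ with $1\le p<\infty$, then the inequality is strict for $0<a<1$, except that $J$ is constant when $(n,p)=(2,1)$.
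\end{lemma}

\begin{proof}
The integrands in $J$ vanish at the moving endpoints. Hence for $0<a<1$ we have $J'(a)=n^{-2}F(a)D(a)$, where
\[
 D(a)=a^{2/n-2}\int_0^a\Phi'(V_a)\,dt-b^{2/n-2}\int_0^b\Phi'(W_b)\,dt.
\]
Thus $dJ/d\theta$ is a positive constant times $D/\rho$, and we must show that $D/\rho$ increases.

When $n=1$, the factors in front of the integrals equal $1$. The first integral increases with $a$ and the second decreases, since $\Phi'$ is nonnegative and increasing.

When $n=2$, the two terms of $D$ are averages. Insert the layer cake formula $\Phi'(z)=\Phi'(0)+\int_0^\infty\mathbf1_{\{z>\lambda\}}\,d\Phi'(\lambda)$ into each of them. The constants $\Phi'(0)$ cancel, leaving
\[
 \frac{D(a)}{\rho(a)}=\int_0^\infty\frac{\mu_\lambda(a)-\nu_\lambda(a)}{\rho(a)}\,d\Phi'(\lambda).
\]
The Stieltjes measure $d\Phi'$ is nonnegative, and so the right side increases with $a$ by Lemma~\ref{lem:level}. This proves convexity, and \eqref{eq:chord} follows because $J$ is continuous on $[0,1]$.

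Now let $\Phi(z)=z^p$. If $(n,p)=(2,1)$ then $D\equiv0$. In every other case the first term of $D(a)$, which is at most $p\,a^{2/n-1}V_a(0)^{p-1}$, tends to zero as $a\to0$. Then $D(0^+)=-p\int_0^1W_1^{p-1}\,dt<0$, and likewise $D(1^-)>0$. Hence $J$ is not affine in $\theta$. Being convex, it lies strictly below its chord at every interior point.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:convex}}\label{sec:proofs}

\subsection*{Theorem~\ref{thm:convex}}

For admissible $\Phi$, combining \eqref{eq:reduction}, \eqref{eq:chord} and \eqref{eq:ends} gives \eqref{eq:convex} with $\theta=\theta(\alpha)$. For a general increasing convex $\Phi$, we may assume $\Phi(0)=0$, since $|\Omega|=|B|$. The admissible functions $\varepsilon^{-1}\int_0^\varepsilon\bigl(\Phi(z+s)-\Phi(s)\bigr)\,ds$ then converge locally uniformly to $\Phi(z)$ as $\varepsilon\downarrow0$. The inequality passes to the limit because $v$ and $w$ are bounded, as is $u$ by Lemma~\ref{lem:nodal}. \qed

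\subsection*{Theorem~\ref{thm:main} for finite $p$}

Take $\Phi(z)=z^p$. Inequality \eqref{eq:main} is immediate from \eqref{eq:convex}. When $(n,p)=(2,1)$, the constancy of $J$ gives $\int_Bv\dd=\int_Bw\dd$.

Suppose equality holds in \eqref{eq:main}. Then it holds throughout \eqref{eq:reduction}, and in \eqref{eq:chord} at $a=\alpha$. Equality in the first inequality of \eqref{eq:reduction} forces $U_+=V_\alpha$ and $U_-=W_\beta$. Equality in the second forces $W_\beta=W_{1-\alpha}$, so that $\alpha+\beta=1$. The strictness in Lemma~\ref{lem:endpoint} forces $\alpha\in\{0,1\}$ unless $(n,p)=(2,1)$. Lemma~\ref{lem:rigidity} now yields (i) or (ii).

\subsection*{Theorem~\ref{thm:main} for $p=\infty$}

By Lemma~\ref{lem:nodal},
\begin{equation}\label{eq:sup}
 \norm{u_+}_\infty=U_+(0^+)\le V_\alpha(0)\le V_1(0)=\norm{v}_\infty,
\end{equation}
and in the same way $\norm{u_-}_\infty\le\norm{w}_\infty$. This proves \eqref{eq:main}.

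Suppose equality holds. After changing the sign of $f$ if necessary, we may assume $\norm{u}_\infty=\norm{u_+}_\infty$, so that both inequalities in \eqref{eq:sup} are equalities. The second gives $\alpha=1$, and hence $\beta=0$ and $U_-=W_0=0$. The first says that $V_1-U_+$ tends to zero as $t\downarrow0$. That difference is nonnegative and decreasing by Lemma~\ref{lem:nodal}, and so it vanishes identically. Lemma~\ref{lem:rigidity} gives (i). \qed

\end{document}
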